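# The marginal value of networked energy storage at every capacity

Claude

*Autonomous unpublished manuscript*

## Abstract

Bose and Bitar expressed the marginal value of storage in a stochastic power network through nodal prices. Their theorem holds at zero installed capacity, for ideal storage and finitely supported, nondegenerate demand. We prove the formula at every capacity vector, for every square-integrable demand process with a joint density and arbitrary dependence in time and space. We also treat arbitrary polyhedral devices, including lossy and rate-limited stores. The main result is a stability estimate, valid for every demand law, that bounds the change in equilibrium prices by a conditional concentration function of demand. This modulus is optimal. For ideal storage, the worst-case constant grows like $N^3$ in the horizon $N$ on trees, and exponentially in $N$ already on a three-bus loop.

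## 1. Previous results and what is new

Let $V(b)$ be the expected dispatch cost saved by storage capacities $b$. Bose and Bitar [1, Theorem 2] proved

$$
\partial_i^+V(0)=\mathbb E\sum_{k=0}^{N-2}(\lambda^i_{k+1|k}-\lambda^i_k)^+
\le \tfrac12\mathbb E\,\mathrm{TV}(\lambda^i)+\tfrac12\mathbb E[\lambda^i_{N-1}-\lambda^i_0]. \tag{1}
$$

Here $\lambda$ is the nodal price process without storage, $\lambda_{k+1|k}$ is its one-step conditional mean, and $\mathrm{TV}(\lambda^i)=\sum_k|\lambda^i_{k+1}-\lambda^i_k|$. They assume that demand takes finitely many values, none at a kink of the one-period dispatch cost. They leave nonzero capacities open.

The closest related results that I know are the following.

- **One bus, zero capacity.** A level-crossing formula, allowing losses, is proved in [2].
- **Deterministic demand.** At positive capacities, marginal values are expressed through optimal multipliers in [3, 4]. For networks this is done in [5], and with power limits in [6].
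- **Stochastic demand.** Prices and investment incentives at positive capacity are studied in [7]. Girard [8] computes exact capacity sensitivities for low-dimensional storage problems, and exact value functions on finite scenario trees.
- **Stochastic programming.** Two-stage expected recourse functions are differentiable when the noise has a density [9], and have Lipschitz gradients under further assumptions [10]. For multistage linear programs, [11, 12] give derivative formulas in terms of dual solutions, shown in [11] to be valid at almost every parameter.

Thus it is classical that arbitrage profit at equilibrium prices is a supergradient of $V$. Concavity then identifies the gradient for almost every $b$. This gives no error bound, and it says nothing on the boundary of the orthant, that is, whenever some bus has no storage.

The method of [1] does not extend to $b\ne0$, because optimal storage steers the system onto the kinks. For example, take one bus, cost $v^+$, and two independent demands uniform on $[-1,1]$. On the event $-b<\xi_0<0$, the optimal store absorbs exactly the surplus. Generation then sits at the kink, although demand has a density.

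To my knowledge, the following results are new.

1. **Theorem 1** bounds the variation of equilibrium prices, and the error of the first-order approximation of $V$, for every demand law and all capacities. When demand has a joint density, prices are unique, $V$ is $C^1$, and (1) holds at every $b$ (Corollary 3).
2. **Theorem 4** shows that the modulus in Theorem 1 is optimal. It also determines how the constant grows with the horizon in the model of [1].

The proofs are self-contained apart from textbook convex analysis and probability.

## 2. Model and results

### The dispatch problem

There are $m$ buses and periods $k=0,\dots,N-1$. Information is a filtration $(\mathcal F_k)$, with $\mathcal F_{-1}$ trivial. Let $\mathcal L$ be the Hilbert space of adapted, square-integrable, $\mathbb R^m$-valued processes. Put

$$\langle\lambda,x\rangle=\mathbb E\sum_k\lambda_k\cdot x_k,\qquad \|\lambda\|_1=\mathbb E\sum_{k,i}|\lambda_k^i|.$$

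For vectors and paths, $|\cdot|$ is the maximum norm and $|\cdot|_1$ is the sum norm. Unit vectors are written $\mathbf e_i$. Net demand is any $\xi\in\mathcal L$.

Generation costs have the form

$$g_k^i(v)=s_k^i(v)+\sum_{\kappa\in\mathcal K}A^i_{k,\kappa}(v-\kappa)^+ .$$

Here $s_k^i$ is convex with $H$-Lipschitz derivative, $\mathcal K\subset\mathbb R$ is a finite set of breakpoints, $A^i_{k,\kappa}\ge0$, and $\sum_\kappa A^i_{k,\kappa}\le A$. Write $G(v)=\mathbb E\sum_{k,i}g_k^i(v_k^i)$.

The feasible network injections form a nonempty polytope $\mathcal P\subset\mathbb R^m$, for instance the DC injection polytope. Put $U_0=\mathcal P^N$.

There are $n$ devices. For $1\le j\le n$, the possible withdrawal paths of device $j$ at unit size form a nonempty polytope $U_j\subset(\mathbb R^m)^N$. Let $M$ be the maximum of $|y|$ over $U_1\cup\dots\cup U_n$.

For $0\le j\le n$, let $\mathcal U_j$ be the set of adapted processes lying in $U_j$ almost surely. With the convention $b_0=1$, define for $b\in\mathbb R_+^n$

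$$J(b)=\min_{y^j\in\mathcal U_j}G\Big(\xi+\sum_{j=0}^n b_jy^j\Big),\qquad V(b)=J(0)-J(b).$$

Two devices are of particular interest. Each withdraws a scalar $y_k$ at one bus and starts from $z_0=0$.

- An **ideal store** satisfies $z_{k+1}=z_k+y_k\in[0,1]$.
- A **lossy store** has parameters $\gamma,\eta_c,\eta_d\in(0,1]$ and rate limits $r_c,r_d>0$. It satisfies $-r_d\le y_k\le r_c$ and
$$z_{k+1}=\min\{1,\ \gamma z_k+\eta_cy_k,\ \gamma z_k+y_k/\eta_d\}\ge0 .$$
Each $z_k$ is concave and piecewise linear in $y$, so these conditions define a polytope.

The model of [1] has one ideal store per bus and $g_k^i(v)=\beta^iv+(\alpha^i-\beta^i)v^+$ with $\alpha^i\ge\beta^i\ge0$. In that model $H=0$ and $M=1$.

### Prices

The price-taking profit of asset $j$ at unit size is

$$R_j(\lambda)=\max_{y\in\mathcal U_j}\big(-\langle\lambda,y\rangle\big),\qquad 0\le j\le n.$$

Put $R=(R_1,\dots,R_n)$. Clearly $|R(\lambda)-R(\lambda')|\le M\|\lambda-\lambda'\|_1$.

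Call $\lambda\in\mathcal L$ an *equilibrium price at $b$*, and write $\lambda\in\Lambda(b)$, if there are $y^j\in\mathcal U_j$ such that, with $v=\xi+\sum_{j=0}^nb_jy^j$,

$$\lambda_k^i\in\partial g_k^i(v_k^i)\ \text{ a.s. for all }k,i,\qquad -\langle\lambda,y^j\rangle=R_j(\lambda)\ \text{ for }0\le j\le n. \tag{2}$$

These are the usual nodal prices of the multi-period problem.

### Concentration of demand

Define

$$\rho(t)=\sup\ \mathbb P\big(|\nu\cdot\xi_k-Z|\le t\big),\qquad \omega(t)=\rho(t)+Ht .$$

The supremum is over all $k$, all $\nu\in\mathbb R^m$ with $|\nu|=1$, and all $\mathcal F_{k-1}$-measurable real $Z$. Covering an interval by shorter intervals gives

$$\rho(st)\le\lceil s\rceil\rho(t)\qquad(s,t>0). \tag{3}$$

There are two main cases.

**Joint density.** Suppose that $\xi$ has a density on $\mathbb R^{mN}$ and generates the filtration. Then $\rho(0+)=0$. Indeed, $Z$ is a Borel function of $\xi_0,\dots,\xi_{k-1}$. By Fubini's theorem, the set of paths defining the event meets $[-r,r]^{mN}$ in volume at most $2t(2r)^{mN-1}$, uniformly in $\nu$ and $Z$. Let $t\to0$, using absolute continuity of the integral, and then let $r\to\infty$.

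**Bounded innovation densities.** Suppose that $\xi_k=\bar\xi_k+\Gamma_k\chi_k$, where $\bar\xi_k$ is $\mathcal F_{k-1}$-measurable and $\Gamma_k$ is a fixed invertible matrix. Suppose that $\chi_k$ is independent of $\mathcal F_{k-1}$ and has independent coordinates with densities at most $L$. Conditioning on the past and on all but one coordinate of $\chi_k$ gives

$$\rho(t)\le 2Lt\Big/\min_{k,\,|\nu|=1}|\Gamma_k^\top\nu|. \tag{4}$$

This covers every nondegenerate Gaussian process in its natural filtration.

### Results

**Theorem 1.** *There is a constant $C$, depending only on $U_0,\dots,U_n$, $|\mathcal K|$ and $A$, with the following property. For every demand process, all $b,b'\in\mathbb R^n_+$, all $\lambda\in\Lambda(b)$ and $\lambda'\in\Lambda(b')$, and every $t>0$ with $t\ge|b-b'|$,*

$$\|\lambda-\lambda'\|_1\le C\,\omega(t), \tag{5}$$

$$0\le V(b)+(b'-b)\cdot R(\lambda)-V(b')\le C\,t\,\omega(t). \tag{6}$$

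*If $\rho(0+)=0$, then each $\Lambda(b)$ consists of a single process $\lambda(b)$. In that case $V$ is continuously differentiable on the closed orthant, with one-sided derivatives on the boundary, and*

$$\partial_jV(b)=R_j(\lambda(b))\qquad\text{for every }b\in\mathbb R^n_+ .$$

*If $\rho(t)=O(t)$, then $\lambda(\cdot)$ is globally Lipschitz in $\|\cdot\|_1$ and $\nabla V$ is globally Lipschitz.*

When demand has atoms, $V$ can have kinks. The marginal value is then given by an envelope formula of standard type, which we prove for completeness.

**Proposition 2.** *For every demand process, $V$ is concave and each $\Lambda(b)$ is nonempty. If $b+td\ge0$ for small $t>0$, then*

$$\lim_{t\downarrow0}\frac{V(b+td)-V(b)}t=\min_{\lambda\in\Lambda(b)}d\cdot R(\lambda).$$

To make $R_j$ explicit, take adapted integrable scalar processes $\underline\pi\le\overline\pi$. Let $\operatorname{med}$ denote the median of three numbers, and set

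$$\mu_{N-1}=0,\qquad \mu_{k-1}=\gamma\,\mathbb E\big[\operatorname{med}(\underline\pi_k,\mu_k,\overline\pi_k)\mid\mathcal F_{k-1}\big],$$

$$T_\gamma(\underline\pi,\overline\pi)=\mathbb E\sum_{k=0}^{N-1}(\mu_k-\overline\pi_k)^+ .$$

Recursions of this kind are known for price-taking stores; see [13]. Let $Q_k(x)=\min_{p\in\mathcal P}\sum_ig_k^i(x^i+p^i)$ be the one-period dispatch cost.

**Corollary 3.** *Let the costs be nondecreasing, and let device $j$ be a store at bus $i$.*

*(a) Suppose that $\rho(0+)=0$ and the store is ideal. Then at every $b$, with $\lambda=\lambda(b)$,*

$$\partial_jV(b)=\mathbb E\sum_{k=0}^{N-2}(\lambda^i_{k+1|k}-\lambda^i_k)^+\le\tfrac12\mathbb E\,\mathrm{TV}(\lambda^i)+\tfrac12\mathbb E[\lambda^i_{N-1}-\lambda_0^i].$$

*Every optimal policy fills the store when $\lambda^i_{k+1|k}>\lambda^i_k$ and empties it when $\lambda^i_{k+1|k}<\lambda_k^i$.*

*(b) Suppose that $\rho(0+)=0$ and the store is lossy, with nonbinding rate limits $r_c\ge1/\eta_c$ and $r_d\ge\eta_d$. Then at every $b$,*

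$$\partial_jV(b)=T_\gamma\big(\eta_d\lambda^i(b),\ \lambda^i(b)/\eta_c\big).$$

*(c) Let the demand law be arbitrary, and let the store be as in (b), or ideal with $\gamma=\eta_c=\eta_d=1$. Let $\underline\lambda_k\le\overline\lambda_k$ be the left and right partial derivatives of $Q_k$ at $\xi_k$ in coordinate $i$. Then*

$$\partial_j^+V(0)=T_\gamma(\eta_d\underline\lambda,\ \overline\lambda/\eta_c).$$

Under the hypotheses of [1] we have $\underline\lambda=\overline\lambda$, and (c) reduces to the identity in (1). Stores with binding rate limits are covered by Theorem 1 directly.

**Theorem 4.** *Suppose there is one ideal store per bus.*

*(a) Theorem 1 holds with $C\le c^N$, where $c$ depends only on $\mathcal P$, $|\mathcal K|$ and $A$. If the network is a tree, it holds with $C\le cN^3$.*

*(b) Both growth rates are necessary, even when every cost is $v^+$. For every $N\ge2$ there are demand laws with $\rho(t)\le4t$ for which the Lipschitz constant of $\partial_1V$ is at least*

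$$\sum_{k=0}^{N-1}\lfloor k/2\rfloor^2\sim \frac{N^3}{12}\quad\text{on a fixed two-bus network},\qquad 2\cdot4^{N-2}\quad\text{on a fixed triangle}.$$

*(c) The modulus $\rho$ is optimal. For every atomless law on $[0,1]$ there is a one-bus, two-period instance with cost $v^+$, in which $\rho$ is the concentration function of that law and*

$$\sup_{|b-b'|\le t}|V'(b)-V'(b')|\ge\rho(t)/2\qquad\text{for all }t>0.$$

*Moreover, bounded densities for the individual $\xi_k$ do not imply that $V$ is differentiable.*

These results do not give $\lambda(b)$ in closed form. I have not optimized the dependence of $C$ on the size of the network.

## 3. Duality: proof of Proposition 2

The functional $G$ is convex and bounded on bounded sets, hence continuous. Perturbing one coordinate $v^i_k$ by a constant on an event of $\mathcal F_k$ shows that $\lambda\in\partial G(v)$ if and only if the first condition in (2) holds.

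Each $\mathcal U_j$ is convex, closed and bounded, hence weakly compact. So the extrema defining $J$ and $R_j$ are attained. At an optimal $(y^j)$, the first-order condition gives $\lambda\in\partial G(v)$ such that each $y^j$ minimizes $b_j\langle\lambda,\cdot\rangle$ on $\mathcal U_j$. If $b_j=0$, replace $y^j$ by a minimizer of $\langle\lambda,\cdot\rangle$. Then (2) holds, so $\Lambda(b)\neq\emptyset$.

Let $G^*$ be the convex conjugate of $G$, and put

$$\Psi_b(\lambda)=G^*(\lambda)-\langle\lambda,\xi\rangle+\sum_{j=0}^nb_jR_j(\lambda).$$

For every $\lambda\in\mathcal L$ and every feasible policy,

$$G(v)+\Psi_b(\lambda)=\big[G(v)+G^*(\lambda)-\langle\lambda,v\rangle\big]+\sum_{j=0}^nb_j\big[R_j(\lambda)+\langle\lambda,y^j\rangle\big]. \tag{7}$$

Each bracket is nonnegative, and all of them vanish under (2). It follows that $\min\Psi_b=-J(b)$ and that any policy appearing in (2) is optimal. Conversely, any optimal policy and any minimizer of $\Psi_b$ make (7) vanish. Hence $\Lambda(b)=\operatorname{argmin}\Psi_b$.

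Let $F(b',e)$ be the optimal cost with capacities $b'$ and demand $\xi+e$, where $e\in\mathcal L$ and the filtration is unchanged. Applying (7) to these data gives

$$F(b',e)\ge J(b)+\langle\lambda,e\rangle-(b'-b)\cdot R(\lambda)\qquad\text{for }\lambda\in\Lambda(b). \tag{8}$$

With $e=0$, this says that $R(\lambda)$ is a supergradient of $V$ at $b$. So $V$ is concave. Also, for $\lambda_t\in\Lambda(b+td)$ and $\lambda\in\Lambda(b)$,

$$d\cdot R(\lambda_t)\le\frac{V(b+td)-V(b)}t\le d\cdot R(\lambda). \tag{9}$$

Subgradients of $g_k^i$ grow at most linearly, so $\lambda_t$ is bounded in $\mathcal L$ as $t\downarrow0$. Pass to a sequence along which $\lambda_t$ converges weakly to some $\lambda_*$. By (9), $J(b+td)\to J(b)$. Therefore

$$\Psi_b(\lambda_t)=-J(b+td)-t\,d\cdot R(\lambda_t)\to-J(b).$$

Every term of $\Psi_b$ is weakly lower semicontinuous. So $\lambda_*\in\Lambda(b)$, and every term converges to its value at $\lambda_*$. In particular, $R_j(\lambda_t)\to R_j(\lambda_*)$ when $b_j>0$. When $b_j=0$, we have $d_j\ge0$ and $\liminf R_j(\lambda_t)\ge R_j(\lambda_*)$.

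Thus $\liminf d\cdot R(\lambda_t)\ge d\cdot R(\lambda_*)$. The quotient in (9) is monotone in $t$ by concavity, so the proposition follows. ∎

## 4. A causal correction lemma

The key step is to absorb a small disturbance without moving any generator that is near a breakpoint. The correction must be causal and feasible with both signs, although we do not know in advance which future constraints will bind.

**Lemma 5.** *There are constants $K,B\ge1$, depending only on $U_0,\dots,U_n$ and $|\mathcal K|$, with the following property. Let $b\in\mathbb R^n_+$, let $x^j\in b_j\mathcal U_j$ for $0\le j\le n$, and put $\bar v=\xi+\sum_jx^j$. Let $\varepsilon>0$, and let $e$ be adapted with $|e|\le\varepsilon$. Then there are adapted processes $h^j$ and events $E_k\in\mathcal F_k$ such that, with $\Delta=e+\sum_jh^j$:*

1. *$x^j\pm h^j\in b_j\mathcal U_j$ for all $j$;*
2. *$|\Delta|\le K\varepsilon$;*
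3. *outside $E_k$, we have $\Delta_k^i=0$ whenever $\operatorname{dist}(\bar v^i_k,\mathcal K)\le2K\varepsilon$;*
4. *$\mathbb P(E_k)\le B\rho(K\varepsilon)$.*

We use some standard linear algebra. A *circuit* of a finite indexed family of vectors $(w_a)$ is a minimal linearly dependent subfamily. A single zero vector is a circuit. For each circuit, fix a relation $\sum\theta_aw_a=0$ with $\sum|\theta_a|=1$. The circuit relations within a subfamily span all its linear relations. This gives the following criterion.

> **(LA)** A system $w_a\cdot h=r_a$, $a\in I$, is solvable if and only if $\sum\theta_ar_a=0$ for every circuit contained in $I$. Its solution of least Euclidean norm is then linear in $r$ and satisfies $|h|\le c|r|$. Since there are finitely many subfamilies $I$, one constant $c$ serves for all of them.

**Proof of Lemma 5.** Write $x_k=(x_k^0,\dots,x_k^n)$ and $Sx_k=\sum_jx_k^j$.

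*Step 1: backward elimination.* The set $\prod_jb_jU_j$ is described by inequalities $a(x)\ge0$, where $a$ ranges over a finite family $\mathcal A_{N-1}$ of affine functions. Only the constant terms depend on $b$. This includes the case $b_j=0$, because $U_j$ is bounded.

We define further families by a variant of Fourier–Motzkin elimination. Suppose that $\mathcal A_k$ is a finite indexed family of affine functions of $(x_0,\dots,x_k)$. For $a\in\mathcal A_k$, let $a^\circ$ be its linear part and let $w_a$ be the coefficient vector of $x_k$. Let $\mathcal A_{k-1}$ consist of the functions $\sum\theta_aa$, one for each circuit of $(w_a)_{a\in\mathcal A_k}$. These functions do not depend on $x_k$.

This defines $\mathcal A_{N-1},\dots,\mathcal A_{-1}$. Their index sets and linear parts do not depend on $b$.

*Step 2: the equations for the correction.* Fix $\tau>0$, to be chosen at the end. At time $k$, call $a\in\mathcal A_k$ *tight* if $|a(x_0,\dots,x_k)|\le\tau$. Call a pair $(i,\kappa)$, with $\kappa\in\mathcal K$, *tight* if $|\bar v_k^i-\kappa|\le\tau$. Both are $\mathcal F_k$-measurable events.

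We construct $h_0,h_1,\dots$ in order, where $h_k=(h_k^0,\dots,h_k^n)$, so that

$$a^\circ(h_0,\dots,h_k)=0\quad\text{for all tight }a\in\mathcal A_k. \tag{$I_k$}$$

Condition $(I_{-1})$ holds because $\mathcal A_{-1}$ consists of constants. Assume $(I_{k-1})$, and consider these equations for $h_k$:

$$w_a\cdot h_k=-a^\circ(h_0,\dots,h_{k-1},0)\quad\text{for tight }a\in\mathcal A_k, \tag{10}$$

$$(Sh_k)^i=-e_k^i\quad\text{for tight }(i,\kappa). \tag{11}$$

System (10) alone is always solvable. To see this, take a circuit of tight functions. The function $\hat a=\sum\theta_aa$ belongs to $\mathcal A_{k-1}$, and it is tight because $\sum|\theta_a|=1$. By $(I_{k-1})$,

$$\sum\theta_aa^\circ(h_0,\dots,h_{k-1},0)=\hat a^\circ(h_0,\dots,h_{k-1})=0 .$$

So (LA) applies.

*Step 3: the joint system is rarely inconsistent.* Consider the family of all possible rows of (10) and (11), tight or not. It is deterministic and does not depend on $b$ or $\tau$. Take one of its circuits, with coefficients $\theta_a$ and $\theta_{i,\kappa}$, and define $\nu\in\mathbb R^m$ by $\nu^i=\sum_\kappa\theta_{i,\kappa}$.

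Suppose that $\nu=0$. Then the rows of each type cancel separately. By minimality, the circuit consists of rows of one type only. If its members are tight, the condition in (LA) holds: for type (10) by Step 2, and for type (11) because $\nu\cdot e_k=0$.

Suppose that $\nu\ne0$. If all members of the circuit are tight, then

$$\Big|\sum_a\theta_a\,a(x_0,\dots,x_k)+\sum_{i,\kappa}\theta_{i,\kappa}\big(\xi_k^i+(Sx_k)^i-\kappa\big)\Big|\le\tau. \tag{12}$$

The current decision $x_k$ cancels from (12), by the circuit relation. So (12) reads $|\nu\cdot\xi_k-Z|\le\tau$, where $Z$ is an affine function of $x_0,\dots,x_{k-1}$. In particular $Z$ is $\mathcal F_{k-1}$-measurable, and (12) has probability at most $\rho(\tau/|\nu|)$.

Let $E_k$ be the union of the events (12) over the finitely many circuits with $\nu\ne0$. Outside $E_k$, the system (10)–(11) is solvable by (LA), and we let $h_k$ be its least-norm solution. On $E_k$, we let $h_k$ be the least-norm solution of (10). In both cases $(I_k)$ holds. There are finitely many tightness patterns, so $h_k$ is $\mathcal F_k$-measurable.

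*Step 4: the constants.* By (LA),

$$|h_k|\le c\max(\varepsilon,|h_0|,\dots,|h_{k-1}|),$$

where $c$ does not depend on $\tau$, $b$ or the demand process. Hence there is $K\ge1$, also independent of these, such that

$$|\Delta|\le K\varepsilon,\qquad |a^\circ(h)|\le K\varepsilon\quad\text{for all }a\in\mathcal A_{N-1}.$$

Now choose $\tau=2K\varepsilon$. Properties 2 and 3 are immediate.

If $a\in\mathcal A_{N-1}$ is tight, then $a(x\pm h)=a(x)\ge0$ by $(I_{N-1})$. Otherwise $a(x)>2K\varepsilon$, so $a(x\pm h)>0$. This proves property 1.

Finally, (3) gives $\mathbb P(E_k)\le\sum\lceil2/|\nu|\rceil\,\rho(K\varepsilon)$, where the sum is over the circuits with $\nu\ne0$. This proves property 4. ∎

## 5. Proof of Theorem 1

Take $\lambda\in\Lambda(b)$, with $y^j$ and $v$ as in (2). Let $e$ be adapted with $|e|\le t$. We first prove the following converse to (8):

$$F(b',e)\le J(b)+\langle\lambda,e\rangle-(b'-b)\cdot R(\lambda)+Ct\,\omega(t). \tag{13}$$

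Put

$$\varepsilon=(1+nM)t,\qquad x^j=b_j'y^j,\qquad \tilde e=e+\sum_{j=1}^n(b_j'-b_j)y^j .$$

Then $|\tilde e|\le\varepsilon$, and $\bar v=\xi+\sum_jx^j$ satisfies $|\bar v-v|\le\varepsilon$. Apply Lemma 5 to $b'$, $(x^j)$ and $\tilde e$.

The policy $(x^j+h^j)$ is feasible for capacities $b'$. Under demand $\xi+e$ its generation is $v+\Delta$, where $\Delta=\tilde e+\sum_jh^j$. Hence $F(b',e)\le G(v+\Delta)$.

*The first-order term.* We claim that $\langle\lambda,h^j\rangle=0$ for all $j$. If $b_j'=0$, property 1 forces $h^j=0$. Otherwise both $y^j\pm h^j/b_j'$ lie in $\mathcal U_j$, and $y^j$ minimizes $\langle\lambda,\cdot\rangle$ on that set. This proves the claim. By (2),

$$\langle\lambda,\Delta\rangle=\langle\lambda,e\rangle-(b'-b)\cdot R(\lambda). \tag{14}$$

*The remainder.* We claim that

$$g_k^i(v_k^i+\Delta_k^i)-g_k^i(v_k^i)-\lambda_k^i\Delta_k^i\le\tfrac12HK^2\varepsilon^2+AK\varepsilon\,\mathbf 1_{E_k}. \tag{15}$$

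The smooth part of $g^i_k$ contributes at most $\frac12H|\Delta_k^i|^2$. The piecewise linear part contributes at most $A|\Delta_k^i|$.

Outside $E_k$, the piecewise linear part contributes nothing. Indeed, by property 3, either $\Delta_k^i=0$ or

$$\operatorname{dist}(v_k^i,\mathcal K)>2K\varepsilon-\varepsilon\ge|\Delta_k^i|.$$

In the second case that part is affine on a neighbourhood of the segment from $v_k^i$ to $v_k^i+\Delta_k^i$. This proves (15).

Sum (15) over $k$ and $i$, and take expectations. By property 4 and (3),

$$\mathbb P(E_k)\le 2BK(1+nM)\rho(t).$$

Together with (14) and $G(v)=J(b)$, this proves (13) with

$$C=mN(1+2AB)K^2(1+nM)^2. \tag{16}$$

Taking $e=0$ in (8) and (13) gives (6).

Now let $\lambda'\in\Lambda(b')$. Applying (8) first at $b'$ and then at $b$ gives

$$F(b',e)\ge J(b')+\langle\lambda',e\rangle\ge J(b)-(b'-b)\cdot R(\lambda)+\langle\lambda',e\rangle .$$

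Comparison with (13) yields $\langle\lambda'-\lambda,e\rangle\le Ct\,\omega(t)$. The coordinatewise choice $e=t\operatorname{sign}(\lambda'-\lambda)$ is adapted and gives (5).

Suppose that $\rho(0+)=0$. Taking $b'=b$ and $t\downarrow0$ in (5) proves uniqueness. By (6), $V$ is differentiable with gradient $R(\lambda(b))$. By (5),

$$|\nabla V(b)-\nabla V(b')|\le MC\,\omega(|b-b'|).$$

The remaining assertions follow. ∎

## 6. Proof of Corollary 3

Since the costs are nondecreasing, all prices are nonnegative.

**(a)** Put $\lambda_N=0$. For an ideal store, $z_{k+1}$ is $\mathcal F_k$-measurable. Summation by parts therefore gives

$$-\langle\lambda,y\rangle=\mathbb E\sum_{k=0}^{N-1}z_{k+1}(\lambda^i_{k+1|k}-\lambda^i_k).$$

Maximize each term over $z_{k+1}\in[0,1]$. The last term has maximum zero. With Theorem 1, this gives the formula.

The threshold rule follows because every optimal policy makes (7) vanish. The upper bound follows, as in [1], from Jensen's inequality and $x^+=(|x|+x)/2$.

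**(b)** Consider maximizing

$$\mathbb E\sum_k\big[\underline\pi_k(\gamma z_k-z_{k+1})^+-\overline\pi_k(z_{k+1}-\gamma z_k)^+\big] \tag{17}$$

over $\mathcal F_k$-measurable $z_{k+1}\in[0,1]$, with $z_0=0$. For $s\in[0,1]$ and real $\underline\pi\le\overline\pi$,

$$\max_{z\in[0,1]}\big\{\mu z+\underline\pi(s-z)^+-\overline\pi(z-s)^+\big\}=(\mu-\overline\pi)^++s\operatorname{med}(\underline\pi,\mu,\overline\pi).$$

The maximum is attained at $z=1$ if $\mu>\overline\pi$, at $z=0$ if $\mu<\underline\pi$, and at $z=s$ otherwise. By backward induction, the optimal conditional value from time $k$ is

$$\gamma z_k\operatorname{med}(\underline\pi_k,\mu_k,\overline\pi_k)+\mathbb E\Big[\sum_{l\ge k}(\mu_l-\overline\pi_l)^+\,\Big|\,\mathcal F_k\Big].$$

So the maximum of (17) is $T_\gamma(\underline\pi,\overline\pi)$.

At nonnegative prices it never helps to buy more energy than the store can hold. The rate limits allow every move within $[0,1]$. Hence $R_j(\lambda)$ is the maximum of (17) with $\underline\pi=\eta_d\lambda^i$ and $\overline\pi=\lambda^i/\eta_c$. Now apply Theorem 1.

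**(c)** Minimizing over network injections period by period gives

$$\frac{V(t\mathbf e_j)}t=\max_{y\in\mathcal U_j}\mathbb E\sum_k\frac{Q_k(\xi_k)-Q_k(\xi_k+ty_k\mathbf e_i)}t .$$

As $t\downarrow0$, the summand increases to $\underline\lambda_k(-y_k)^+-\overline\lambda_ky_k^+$. By convexity, the error over $|y_k|\le M$ is largest at $y_k=M$ or $y_k=-M$. This largest error is integrable at $t=1$ and decreases to zero. By dominated convergence, the expectations converge uniformly in $y$.

Since $Q_k$ is nondecreasing, $\underline\lambda\ge0$. The limiting problem is therefore (17) with $\underline\pi=\eta_d\underline\lambda$ and $\overline\pi=\overline\lambda/\eta_c$. ∎

## 7. Proof of Theorem 4

### (a) Upper bounds

By (16), it suffices to prove Lemma 5 with $B$ independent of $N$, with $K\le c^N$ in general, and with $K=mN$ on trees.

Write $\mathcal P=D\mathcal W$. In general, take $D=I$ and $\mathcal W=\mathcal P$. For a tree, let $D$ be the incidence matrix and let $\mathcal W$ be the box of feasible line flows. In both cases $D$ is injective.

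Describe the decision in period $k$ by $(\varphi_k,z_{k+1})\in\mathcal W\times\prod_i[0,b_i]$, where $z$ now denotes actual stored energy. Then

$$\bar v_k=\xi_k+D\varphi_k+z_{k+1}-z_k.$$

Write the correction as $(\psi_k,\zeta_{k+1})$, with $\zeta_0=0$. Put $r_k=\zeta_k-e_k$, so that $\Delta_k=D\psi_k+\zeta_{k+1}-r_k$.

In these coordinates each constraint involves a single period, so no elimination is needed. Equations (10) and (11) become

$$a^\circ(\psi_k,\zeta_{k+1})=0\ \text{ for tight constraints }a,\qquad (D\psi_k+\zeta_{k+1})^i=r_k^i\ \text{ for tight }(i,\kappa). \tag{18}$$

The first group is homogeneous, so on $E_k$ we use its zero solution. Step 3 applies as before, with $Z$ now an affine function of $z_k$.

The family of possible rows does not depend on $k$ or $N$, so neither does $B$. Also, (LA) gives $|(\psi_k,\zeta_{k+1})|\le c(|\zeta_k|+\varepsilon)$ with $c$ independent of $k$ and $N$. After enlarging $c$, we may take $K\le c^N$.

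For a tree we choose a better solution of (18) outside $E_k$. Delete the lines that have a tight constraint. In each remaining component $\mathcal T$, choose a root by the first rule that applies:

1. a bus with no tight breakpoint;
2. a bus whose store has no tight constraint;
3. any bus.

In case 3, summing the solvable system (18) over $\mathcal T$ shows that $\sum_{i\in\mathcal T}r^i_k=0$.

Let $\psi_k$ vanish on the deleted lines. On $\mathcal T$, let it be the unique flow with $(D\psi_k)^i=r_k^i$ at every bus other than the root. In case 2, set $\zeta_{k+1}$ at the root equal to $\sum_{i\in\mathcal T}r_k^i$. Set all other coordinates of $\zeta_{k+1}$ to zero.

This solves (18), and

$$|\psi_k|\le|r_k|_1,\qquad|\Delta_k|\le|r_k|_1,\qquad|\zeta_{k+1}|_1\le|r_k|_1 .$$

The same bounds hold on $E_k$. Since $|r_k|_1\le|\zeta_k|_1+m\varepsilon$, induction gives $|r_k|_1\le(k+1)m\varepsilon$. So $K=mN$ satisfies the requirements of Step 4. ∎

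### (b) Lower bounds

In both examples every cost is $v^+$, so $J\ge0$, and the filtration is the natural one. We exhibit $b^*$ with $b_1^*=1$ and $J(b^*)=0$. Since $J$ is nonincreasing, Theorem 1 then gives

$$\partial_1V(b^*)=0,\qquad J(b^*-t\mathbf e_1)=O(t^2).$$

Let $c_k\ge0$ be the period costs of an optimal policy at $b^*-t\mathbf e_1$. By Markov's inequality,

$$t^{-1}\sum_kc_k\to0\quad\text{in probability as }t\downarrow0. \tag{19}$$

If $\partial_1V$ has Lipschitz constant $\ell$, then $J(b^*-t\mathbf e_1)\le \ell t^2/2$. Hence

$$\ell\ge2\liminf_{t\downarrow0}\ t^{-2}\sum_k\mathbb Ec_k. \tag{20}$$

All variables $\sigma_k,\chi_k,\chi_k',\chi''_0$ below are independent and uniform on $[0,1]$, unless a value is specified. In both examples (4) gives $\rho(t)\le4t$.

**Two buses.** Let the line have capacity $10$, and put $b^*=(1,1)$ and $\sigma_0=0$. Define

$$\xi_k=\begin{cases}(-20-\chi_k,\ \ 10+\sigma_k-\sigma_{k+1}),&k\text{ even},\\ (\chi_k,\ \ 1-\chi_k+\sigma_k-\sigma_{k+1}),&k\text{ odd}.\end{cases}$$

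At $b^*$, fill store 1 in even periods, empty it in odd periods, and keep store 2 at level $z_k^2=\sigma_k$. No positive generation is needed, so $J(b^*)=0$.

At $b^*-t\mathbf e_1$, put $\delta_k=\sigma_k-z_k^2$. This is $\mathcal F_{k-1}$-measurable, and $\delta_0=0$.

- In even periods, the line limit gives $c_k\ge\delta_k-\delta_{k+1}$.
- In odd periods, store 1 releases at most $1-t$. Total energy balance then gives $c_k\ge t+\delta_k-\delta_{k+1}$.

Using also $\delta_{k+1}\le\sigma_{k+1}$, we obtain

$$\delta_k\ge\lfloor k/2\rfloor t-\sum_{l<k}c_l,\qquad c_k\ge(\delta_k-\sigma_{k+1})^+ .$$

Since $\sigma_{k+1}$ is independent of $\mathcal F_{k-1}$, we have $\mathbb Ec_k\ge\frac12\mathbb E[\min(\delta_k^+,1)^2]$. By (19),

$$\liminf_{t\downarrow0} t^{-2}\mathbb Ec_k\ge\tfrac12\lfloor k/2\rfloor^2.$$

Now (20) gives the first bound.

**The triangle.** Take three buses joined by three lines with equal susceptances and capacities $100$. Suppose that buses 1 and 2 withdraw $w^1$ and $w^2$ from the network. For $\{i,j\}=\{1,2\}$, the DC flow from 3 to $i$ is $(2w^i+w^j)/3$, and the flow from $j$ to $i$ is $(w^i-w^j)/3$.

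Put $b^*=(1,1,0)$ and $\sigma_1=3/2$. Let $\xi_k^3=-1000-\chi_k'$ for all $k$, and let $(\xi_0^1,\xi_0^2)=(\chi_0,\chi_0'')$. For $k\ge1$, let $(i_k,j_k)=(1,2)$ if $k$ is odd and $(2,1)$ if $k$ is even. Define

$$\xi_k^{j_k}=\chi_k,\qquad \xi_k^{i_k}=150-\tfrac12\chi_k+\sigma_k-\tfrac12\sigma_{k+1}.$$

For any policy and $k\ge1$, put $u_k=z_{k+1}-z_k$ and $\delta_k=\sigma_k-z_k^{i_k}-\frac12z_k^{j_k}$. Direct substitution gives

$$2(\xi_k+u_k)^{i_k}+(\xi_k+u_k)^{j_k}-300=2\delta_k-\delta_{k+1}+\tfrac32z_{k+1}^{i_k}. \tag{21}$$

At $b^*$, fill both stores in period 0. For $k\ge1$, take $z_{k+1}^{i_k}=0$ and $z_{k+1}^{j_k}=\sigma_{k+1}$. Then every $\delta_k$ is zero. Serve all withdrawals from the surplus at bus 3. By (21), for $k\ge1$ the line from 3 to $i_k$ carries exactly $100$. Every other flow is at most $51$ in absolute value. So $J(b^*)=0$.

At $b^*-t\mathbf e_1$ we have $\delta_1\ge t$. The limit on the line from 3 to $i_k$, together with (21), gives

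$$2c_k\ge2v_k^{i_k}+v_k^{j_k}\ge2\delta_k-\delta_{k+1}.$$

Iterating this inequality, and using $\delta_N\le\sigma_N$, we obtain

$$\delta_{N-1}\ge2^{N-2}\Big(t-\sum_kc_k\Big),\qquad c_{N-1}\ge(\delta_{N-1}-\sigma_N/2)^+ .$$

The variable $\delta_{N-1}$ is $\mathcal F_{N-2}$-measurable, and $\sigma_N$ is independent of $\mathcal F_{N-2}$. Hence $\mathbb Ec_{N-1}\ge\mathbb E[\min(\delta_{N-1}^+,\frac12)^2]$. By (19),

$$\liminf_{t\downarrow0} t^{-2}\mathbb Ec_{N-1}\ge4^{N-2}.$$

Now (20) gives the second bound.

In both examples (5) implies $\ell\le4C$. So these growth rates are also lower bounds for $C$. ∎

### (c) The modulus and the hypothesis

Take one bus and cost $v^+$. Let $X,X'$ be independent with the given law, and put $\xi=(-X,\,1+X')$. Then $\rho(t)=\sup_x\mathbb P(|X-x|\le t)$.

If $z\le b$ is stored in period 0, the total cost is at least $1+X'-\min(z,X)$. Equality is attained with $z=\min(b,X)$. Thus $V(b)=\mathbb E\min(b,X)$ and $V'(b)=\mathbb P(X>b)$. By (3),

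$$\sup_{|b-b'|\le t}|V'(b)-V'(b')|=\rho(t/2)\ge\rho(t)/2 .$$

Finally, let $X$ be uniform on $[0,1]$ and take $\xi=(-X,\ X-1,\ 1+X)$. Each $\xi_k$ has a bounded density. The total surplus of the first two periods is exactly $1$, and the final deficit is at least $1$. Hence $V(b)=\min(b,1)$, which is not differentiable at $b=1$. ∎

## References

1. S. Bose and E. Bitar, *The marginal value of networked energy storage*, arXiv:1612.01646.
2. E. Bitar, P. Khargonekar and K. Poolla, *On the marginal value of electricity storage*, arXiv:1612.01617.
3. A. Horsley and A. J. Wrobel, *Efficiency rents of pumped-storage plants and their uses for operation and investment decisions*, J. Econom. Dynam. Control 27 (2002).
4. J. Cruise, L. Flatley, R. Gibbens and S. Zachary, *Optimal control of storage incorporating market impact and with energy applications*, arXiv:1406.3653.
5. J. Qin, I. Yang and R. Rajagopal, *Submodularity of storage placement optimization in power networks*, IEEE Trans. Automat. Control 64 (2019).
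6. U. Agwan, J. Qin, K. Poolla and P. Varaiya, *Mobile energy storage in power network: marginal value and optimal operation*, arXiv:2303.09704.
7. *The theory of storage in a power system with stochastic demand*, arXiv:2511.21327.
8. R. Girard, *Exact value functions and sensitivities for energy storage by fast Legendre transforms*, arXiv:2610.31213.
9. P. Kall, *Stochastic Linear Programming*, Springer, 1976.
10. J. Wang, *Distribution sensitivity analysis for stochastic programs with complete recourse*, Math. Programming 31 (1985).
11. G. Terça and D. Wozabal, *Envelope theorems for multistage linear stochastic optimization*, Oper. Res. 69 (2021), doi:10.1287/opre.2020.2038.
12. V. Guigues, A. Shapiro and Y. Cheng, *Duality and sensitivity analysis of multistage linear stochastic programs*, arXiv:1911.07080.
13. N. Zheng, J. Jaworski and B. Xu, *Arbitraging variable efficiency energy storage using analytical stochastic dynamic programming*, arXiv:2108.06000.
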